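\documentclass[aip,preprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Modulated amplitude waves with nonzero phases in arbitrary bounded potentials: critical current, stability and a sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study coherent structures with nonzero phases in Bose-Einstein condensates whose external potential is only assumed to be bounded. No small parameter, periodicity or resonance is required. Attractive condensates carry bounded waves with every current $c$. Repulsive condensates carry waves precisely up to a critical current $c_*$. For $c<c_*$ the largest waves form an analytic foliation, are spatially hyperbolic, and are nonlinearly stable in time. In an almost periodic potential their amplitude is almost periodic, even at $c=c_*$ and without any arithmetic condition. The main tool is a comparison estimate with H\"older exponent $5/12$ which survives the loss of hyperbolicity. This exponent is optimal, and the usual square-root law at a fold fails for some smooth limit-periodic lattices.
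\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Bose-Einstein condensates (BECs) can be loaded into periodic optical lattices, into lattices with incommensurate wavelengths \cite{roati}, and into disordered potentials \cite{billy}. A basic question in each setting is which steady flows the condensate supports, and which of them are stable. In the quasi-one-dimensional mean-field regime, the scaled wave function obeys the Gross-Pitaevskii (GP) equation
\begin{equation}\label{GP}
i\psi_t=-\psi_{xx}+V(x)\psi+g|\psi|^2\psi ,
\end{equation}
with $g=1$ for repulsive and $g=-1$ for attractive interactions. Steady flows are coherent structures with nonconstant phase. Their amplitude solves a Duffing equation with a singular term whose strength is set by the current $c$.

For periodic $V$ these structures lead to modulated amplitude waves (MAWs). Waves with trivial phase have been studied by perturbation and KAM methods \cite{porter,vannoort}, and Bronski and Rapti \cite{rapti} gave a criterion for their instability. Waves with nonzero phase are known explicitly for elliptic potentials \cite{bronski}. Liu and Qian \cite{LQ} constructed them by averaging, for a weak nonlinearity and a weak analytic periodic potential, under resonance and nondegeneracy conditions. They obtained a criterion for spatial hyperbolicity, observed that varying $c$ produces a foliation, and left stability in time open. Later work treated inhomogeneous scattering lengths \cite{LQ2} and, by local continuation, waves of long period \cite{torres}.

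Critical velocities are familiar from numerical studies of sinusoidal lattices \cite{wu}. They have also been analyzed for localized obstacles \cite{hakim,maris,measure} and for disordered samples of finite length \cite{paul}.

Here we let $V$ be any bounded function on the whole line and obtain the following results.
\begin{enumerate}
\item We settle the existence problem for both signs of $g$. For $g=-1$ every current is carried by a bounded wave. For $g=1$ the possible currents form an interval $(0,c_*]$, and we determine exactly when it is nonempty.
\item For $g=1$ and $c<c_*$, the largest wave is hyperbolic, analytic and monotone in $c$, and nonlinearly stable in time.
\item This wave depends on $V$ and $c$ with H\"older exponent $5/12$, uniformly up to $c_*$. It therefore inherits almost periodicity from $V$, even at $c_*$.
\item The exponent $5/12$ cannot be improved, even for a single smooth limit-periodic potential.
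\end{enumerate}

Several ingredients are classical. Existence thresholds obtained from lower solutions and convexity belong to the theory of Ambrosetti-Prodi and Gelfand problems \cite{CR,FMN}. Our cutoff argument is a quantitative relative of the Liouville argument of Berestycki, Caffarelli and Nirenberg \cite{BCN}. The condition for $c_*>0$ is similar to conditions used for KPP equations \cite{BHR}. The stability proof uses the hydrodynamic energy known from dark solitons \cite{lin}, and the attractive case adapts a minimization method of Kunze and Ortega \cite{KO}.

The closest work on almost periodic equations is that of Ortega and Tarallo. They counted almost periodic solutions under conditions of Ambrosetti-Prodi type \cite{OT1}, and showed that ordered lower and upper solutions need not enclose an almost periodic solution \cite{OT2}. For first-order equations, almost periodicity can also be lost at a saddle-node bifurcation \cite{NO}. Result 3 excludes such a loss in the GP equation. To our knowledge, neither the uniform estimate nor its exponent has appeared before.

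Section \ref{sec2} fixes the setting, and Section \ref{sec3} proves the comparison estimate. Section \ref{sec4} contains the existence and stability theorems. Section \ref{sec5} treats almost periodic lattices and optimality, and Section \ref{sec6} discusses what remains open.

\section{Coherent structures and the amplitude equation}\label{sec2}

Let $V\in L^\infty(\mathbb R)$ be real. The function $\psi=R(x)e^{i(\Theta(x)-\mu t)}$ with $R>0$ solves \eqref{GP} if and only if, for some constant $c$,
\begin{equation}\label{amp}
-R''+q(x)R+gR^3+\frac{c^2}{R^3}=0,\qquad \Theta'=\frac{c}{R^2},\qquad q:=V-\mu .
\end{equation}
By symmetry we take $c>0$. A \emph{wave with current $c$} is a positive solution $R\in W^{2,\infty}_{\rm loc}(\mathbb R)$ of \eqref{amp} on the whole line. The profile $\Psi=Re^{i\Theta}$ satisfies
\begin{equation}\label{Psi}
\Psi''=(q+g|\Psi|^2)\Psi,\qquad |\Psi'|^2=R'^2+c^2/R^2 .
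\end{equation}

If $R$ is almost periodic, its \emph{wave number} $\nu$ is the mean value of $c/R^2$. For $L$-periodic $R$, the solution $\psi$ is periodic in $x$ (a MAW) when $\nu L/2\pi$ is rational, and quasi-periodic (a QMAW) otherwise.

The equation studied in Ref.~\onlinecite{LQ} has the form
\begin{equation}\label{LQeq}
R''+\delta R-c^2R^{-3}+\varepsilon\alpha R^3+\varepsilon V_1(x)R=0 .
\end{equation}
Multiplying $R$ by $|\varepsilon\alpha|^{1/2}$ turns it into \eqref{amp} with $q=-\delta-\varepsilon V_1$, $g=-\operatorname{sgn}(\varepsilon\alpha)$ and current $|\varepsilon\alpha|c$.

Except in Theorem \ref{attr}, we take $g=1$ from now on. Put
\[
f_c(r)=r^3+c^2r^{-3},\qquad N_{q,c}(R)=-R''+qR+f_c(R).
\]
For a wave $R$, let
\[
H_R=-\frac{d^2}{dx^2}+q+f_c'(R),\qquad \Lambda(R)=\inf\operatorname{spec}_{L^2(\mathbb R)}H_R .
\]
We call $R$ \emph{hyperbolic} if $0\notin\operatorname{spec}H_R$. In the periodic case this means that the spatial Floquet multipliers lie off the unit circle. With $\rho=R^2$, equation \eqref{amp} gives
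\begin{equation}\label{conj}
R\,H_R(Rz)=-(\rho z')'+\Big(2\rho^2-\frac{4c^2}{\rho}\Big)z .
\end{equation}
We shall also use Jacobi's identity: for positive $w\in W^{2,\infty}_{\rm loc}$ and real, compactly supported $\varphi$,
\begin{equation}\label{jacobi}
\langle H_R\varphi,\varphi\rangle=\int w^2\big|(\varphi/w)'\big|^2+\int\frac{H_Rw}{w}\,\varphi^2 .
\end{equation}

\section{A comparison estimate}\label{sec3}

Fix $M>0$ with $\|q\|_\infty\le M$.

\begin{lemma}\label{apriori}
Every wave satisfies $c/(2M)\le R\le\sqrt M$ and $|R'|\le 2M$. In particular $c\le 2M^{3/2}$.
\end{lemma}

\begin{proof}
Suppose $R(x_0)>\sqrt M$. After a reflection we may assume $R'(x_0)\ge0$. As long as $R\ge R(x_0)$, we have $R''\ge(1-M/R(x_0)^2)R^3$. Thus $R$ increases and blows up at a finite point, a contradiction.

Hence $|\Psi|\le M^{1/2}$ and $|\Psi''|\le2M^{3/2}$. Taylor's formula gives $|\Psi'|\le h^{-1}\|\Psi\|_\infty+\frac h2\|\Psi''\|_\infty$ for all $h>0$. With $h=M^{-1/2}$ we get $|\Psi'|\le2M$, and \eqref{Psi} gives the remaining bounds.
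\end{proof}

The Arzel\`a-Ascoli theorem now gives a compactness property. If $\|q_n\|_\infty\le M$, $q_n\to q$ in $L^1_{\rm loc}$ and $c_n\to c>0$, then waves for $(q_n,c_n)$ have a subsequence converging locally uniformly to a wave for $(q,c)$.

Fix $c_0>0$, consider currents in $[c_0,2M^{3/2}]$, and put $J=[c_0/(2M),\sqrt M+1]$. Choose $\kappa,K>0$ such that on $J$
\begin{equation}\label{convex}
2\kappa\le f_c''\le2K,\qquad f_{c'}-f_c\ge\kappa(c'-c)\quad\text{for }c'\ge c .
\end{equation}
Unless stated otherwise, $C$ denotes a positive constant depending only on $M$ and $c_0$.

A \emph{subsolution} is a bounded Lipschitz function $S$ with $\inf S>0$ and $N_{q,c}(S)\le0$ in the sense of distributions.

\begin{lemma}\label{sub}
If a subsolution exists, then there is a wave $\bar R$ lying above every subsolution, and $\Lambda(\bar R)\ge0$.
\end{lemma}

\begin{proof}
Given a subsolution $S$, choose $0<a\le\inf S$ and $b\ge\max\{\sqrt M,\sup S\}$. Choose $k>0$ so that $kr-qr-f_c(r)$ increases with $r\in[a,b]$. The map
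\[
\mathcal TR=(-d^2/dx^2+k)^{-1}\big(kR-qR-f_c(R)\big)
\]
preserves order on functions with values in $[a,b]$. Since $N_{q,c}(S)\le0\le N_{q,c}(b)$, we have $S\le\mathcal TS$ and $\mathcal Tb\le b$. The iterates $\mathcal T^nb$ therefore decrease to a wave above $S$.

By Lemma \ref{apriori}, the single choice $a=c/(2M)$, $b=\sqrt M$ works whenever $S$ is itself a wave. The corresponding limit $\bar R$ lies above all waves, hence above all subsolutions.

If $\Lambda(\bar R)<0$, then $H_{\bar R}$ has a first Dirichlet eigenvalue $\lambda<0$ on some bounded interval. Its eigenfunction $\varphi\ge0$, extended by zero, satisfies $H_{\bar R}\varphi\le\lambda\varphi$ in distributions. For small $t>0$,
\[
N_{q,c}(\bar R+t\varphi)\le t\lambda\varphi+Kt^2\varphi^2\le0 ,
\]
which contradicts the maximality of $\bar R$.
\end{proof}

The next lemma is our main tool. It requires no spectral gap.

\begin{lemma}\label{key}
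Let $R$ be a wave with $\Lambda(R)\ge0$. Let $S\in W^{2,\infty}(\mathbb R)$ take values in $J$ and satisfy $N_{q,c}(S)\le\eta$ for a constant $\eta\ge0$. Then
\[
S\le R+C\eta^{5/12}\quad\text{on }\mathbb R .
\]
\end{lemma}

\begin{proof}
It suffices to treat $0<\eta\le1$. Put $w=S-R$ and $u=\max\{w,0\}$. By \eqref{convex},
\begin{equation}\label{ineq}
H_Rw+\kappa w^2\le\eta .
\end{equation}
Multiply by $\chi^2u$, where $\chi$ is a Lipschitz cutoff, and integrate. The first term becomes $\langle H_R(\chi u),\chi u\rangle-\int\chi'^2u^2$. Since $\Lambda(R)\ge0$,
\[
\kappa\int\chi^2u^3\le\int\chi'^2u^2+\eta\int\chi^2u .
\]
Take $\chi=\zeta^3$, where $\zeta=1$ for $|x-x_0|\le\ell$, $\zeta=0$ for $|x-x_0|\ge2\ell$, and $\zeta$ is linear in between. Then $v=\zeta^2u$ satisfies
\[
\kappa\int v^3\le9\ell^{-2}\int v^2+\eta\int v .
\]
Young's inequality on an interval of length $4\ell$ yields
\begin{equation}\label{L3}
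\int_{x_0-\ell}^{x_0+\ell}u^3\le C\big(\ell^{-5}+\ell\,\eta^{3/2}\big).
\end{equation}

Next, \eqref{ineq} and Kato's inequality give $u''\ge-Cu-\eta$ in distributions. For $0<s<1$ it follows that
\[
u(x_0+s)+u(x_0-s)-2u(x_0)=\int_{-s}^s(s-|y|)\,u''(x_0+y)\,dy\ge-C\int_{x_0-1}^{x_0+1}u-\eta .
\]
Integrating in $s$ and using H\"older's inequality, we obtain
\begin{equation}\label{point}
u(x_0)\le C\Big(\int_{x_0-1}^{x_0+1}u^3\Big)^{1/3}+\eta .
\end{equation}
With $\ell=\eta^{-1/4}\ge1$, the right side of \eqref{L3} is $C\eta^{5/4}$. Hence $u(x_0)\le C\eta^{5/12}$ for every $x_0$.
\end{proof}

\section{Global results for BECs}\label{sec4}

Let $\lambda_1(I)$ be the first Dirichlet eigenvalue of $-d^2/dx^2+V$ on an interval $I$, and define
\[
E(V)=\lim_{\ell\to\infty}\ \sup_{a\in\mathbb R}\lambda_1\big((a,a+\ell)\big).
\]
The limit exists by domain monotonicity.

\begin{theorem}\label{main}
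Let $g=1$, $V\in L^\infty(\mathbb R)$ and $\mu\in\mathbb R$. There is $c_*=c_*(q)\in[0,\infty)$ such that a wave with current $c>0$ exists if and only if $c\le c_*$. Moreover:

\emph{(i)} $c_*>0$ if and only if $\mu>E(V)$.

\emph{(ii)} For $0<c\le c_*$, exactly one wave $R_c=R_{q,c}$ satisfies $\Lambda\ge0$, and it is the largest wave. If $\|q\|_\infty,\|\tilde q\|_\infty\le M$, $c_0\le c\le c_*(q)$ and $c_0\le\tilde c\le c_*(\tilde q)$, then
\begin{equation}\label{holder}
\|R_{q,c}-R_{\tilde q,\tilde c}\|_\infty\le C\big(\|q-\tilde q\|_\infty+|c-\tilde c|\big)^{5/12}.
\end{equation}

\emph{(iii)} For $0<c<c_*$, the wave $R_c$ is hyperbolic and depends real-analytically on $(q,c)$ as an element of $W^{2,\infty}$. For each $x$, $R_c(x)$ is strictly decreasing in $c\in(0,c_*]$. For $c_0\le c\le c_*$,
\begin{equation}\label{gap}
\Lambda(R_c)\ge2\kappa\sqrt{c_*-c},\qquad \Lambda(R_{c_*})=0 .
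\end{equation}

\emph{(iv)} If $c_*>c_0$, then for $c<c_*$ close to $c_*$,
\begin{equation}\label{twosided}
C^{-1}(c_*-c)^{1/2}\le\|R_c-R_{c_*}\|_\infty\le C(c_*-c)^{5/12}.
\end{equation}
\end{theorem}

\begin{proof}
A wave is a subsolution for every smaller current. By Lemmas \ref{apriori} and \ref{sub}, the possible currents form a bounded interval starting at $0$, which may be empty. If it is nonempty, compactness shows that it contains its right endpoint $c_*$. Otherwise we put $c_*=0$.

(i) Suppose a wave exists, and let $r_0=\inf R>0$. Then $-R''+qR\le-r_0^2R$. With $\chi=\sin(\pi(x-a)/\ell)$ on $(a,a+\ell)$,
\[
\int|(\chi R)'|^2+q\chi^2R^2=\int\chi'^2R^2+\chi^2R(-R''+qR)
\le\Big(\frac{\pi^2M}{r_0^2\ell^2}-r_0^2\Big)\int\chi^2R^2 .
\]
Hence $E(V)\le\mu-r_0^2$.

Conversely, suppose $\lambda_1(I)\le\mu-\beta$ for all intervals of length $\ell$, where $\beta>0$. For $j\in\mathbb Z$, let $\varphi_j\ge0$ be the first eigenfunction on $I_j=(j\ell/3,j\ell/3+\ell)$, normalized to have maximum $1$ and extended by zero. Then $-\varphi_j''+q\varphi_j\le-\beta\varphi_j$ in distributions, and $|\varphi_j''|\le2M\varphi_j$ on $I_j$.

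The translates of the $\varphi_j$ to $[0,\ell]$ are precompact in $C^1$. A limit $\varphi\ge0$ has maximum $1$ and satisfies $|\varphi''|\le2M\varphi$. An interior zero of $\varphi$ would be double, which Gronwall's inequality excludes. Thus $\varphi_j\ge\gamma>0$ on the middle third of $I_j$, uniformly in $j$. The function $S=t\sum_j\varphi_j$ satisfies $t\gamma\le S\le3t$ and
\[
N_{q,c}(S)\le\big(-\beta+9t^2+c^2(t\gamma)^{-4}\big)S .
\]
It is a subsolution if we choose first $t$ and then $c$ small.

(ii) Lemma \ref{sub} provides the largest wave, which has $\Lambda\ge0$. By Lemma \ref{key} with $\eta=0$, any wave with $\Lambda\ge0$ is the largest. Furthermore,
\[
N_{q,c}(R_{\tilde q,\tilde c})\le C(\|q-\tilde q\|_\infty+|c-\tilde c|).
\]
Applying Lemma \ref{key}, and then exchanging the two waves, gives \eqref{holder}.

(iii) Let $c_0\le c<c'\le c_*$. Then $w=R_c-R_{c'}\ge0$, since $R_{c'}$ is a subsolution for the current $c$. By \eqref{convex},
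\[
-H_{R_c}w+\kappa w^2\le N_{q,c}(R_{c'})\le-\kappa(c'-c),
\]
and so
\[
H_{R_c}w\ge\kappa(w^2+c'-c)\ge2\kappa\sqrt{c'-c}\;w .
\]
Near a zero of $w$ the first inequality would make $w$ strictly concave, which is impossible at a minimum. Hence $w>0$. Taking $c'=c_*$ and using \eqref{jacobi} proves the inequality in \eqref{gap}.

Whenever $\Lambda(R)>0$, the Green function of $H_R$ decays exponentially away from the diagonal, uniformly on $\mathbb R$ (the Combes-Thomas estimate \cite{CT}). Thus $H_R:W^{2,\infty}\to L^\infty$ is an isomorphism. The analytic implicit function theorem continues $R$ to all nearby $(q,c)$. The continued waves have $\Lambda>0$, so they equal $R_{q,c}$ by (ii). This proves analyticity. Since no continuation past $c_*$ exists, it also gives $\Lambda(R_{c_*})=0$.

(iv) The upper bound is contained in \eqref{holder}. The lower bound follows from
\[
2\kappa\sqrt{c_*-c}\le\Lambda(R_c)-\Lambda(R_{c_*})\le C\|R_c-R_{c_*}\|_\infty+C(c_*-c).\qedhere
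\]
\end{proof}

\begin{remark}\label{explicit}
If $a=\mu-\operatorname{ess\,sup}V>0$, the constant $\sqrt{2a/3}$ is a subsolution for $c^2\le4a^3/27$. Thus, in the repulsive case, \eqref{LQeq} has a hyperbolic wave whenever
\[
27\varepsilon^2\alpha^2c^2<4\big(\delta-|\varepsilon|\,\|V_1\|_\infty\big)^3 .
\]
\end{remark}

We turn to stability in time. For $w\in1+H^1(\mathbb R;\mathbb C)$ put
\[
d(w)^2=\|w'\|_2^2+\big\||w|-1\big\|_2^2 .
\]
This quantity controls the perturbation of the amplitude and of the velocity, and $\big\||w|-1\big\|_\infty\le d(w)$.

\begin{theorem}\label{stab}
Let $g=1$, $c_0\le c<c_*$ and $\Psi=R_ce^{i\Theta}$. There is $C_1=C_1(M,c_0)$ with the following property. If $w_0\in1+H^1$ and $d(w_0)\le C_1^{-1}(c_*-c)^{3/4}$, then \eqref{GP} with initial value $\Psi w_0$ has a unique global solution of the form $e^{-i\mu t}\Psi w(t)$ with $w-1\in C(\mathbb R;H^1)$, and
\[
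d(w(t))\le C_1(c_*-c)^{-1/4}\,d(w_0)\qquad\text{for all }t\in\mathbb R .
\]
\end{theorem}

\begin{proof}
Write $\rho=R_c^2\in W^{2,\infty}$, $\Lambda=\Lambda(R_c)$ and $v=w-1$. Equation \eqref{GP} becomes
\[
iv_t=\mathcal Av+\rho(|w|^2-1)w,\qquad \mathcal Av=-\rho^{-1}\big((\rho v')'+2icv'\big).
\]
The operator $\mathcal A$ is self-adjoint in $L^2(\rho\,dx)$, with domain $H^2$ and form domain $H^1$. The nonlinearity is locally Lipschitz in $v$ on both spaces. The contraction principle therefore gives a unique local $H^1$ solution. It depends continuously on the data, preserves $H^2$ regularity, and continues while its $H^1$ norm is bounded. The energy
\[
\mathcal E=\int\rho|v'|^2+2c\operatorname{Im}(\bar vv')+\tfrac12\rho^2(|w|^2-1)^2
\]
is conserved, by differentiation for $H^2$ data and by approximation for $H^1$ data.

While $d(w)\le1/2$, write $w=re^{i\vartheta}$ with $\vartheta(-\infty)=0$ and $\vartheta(+\infty)=2\pi n$. The integer $n$ is constant in time by continuity. Since
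\[
\operatorname{Im}(\bar vv')=(r^2-1)\vartheta'+(\vartheta-\operatorname{Im}w)',
\]
the conserved quantity $\mathcal F=\mathcal E-4\pi cn$ equals
\begin{equation}\label{F}
\mathcal F=\int\rho r'^2+\Big(\frac{\rho^2}2-\frac{c^2}{\rho r^2}\Big)(r^2-1)^2
+\int\rho r^2\Big(\vartheta'+\frac{c(r^2-1)}{\rho r^2}\Big)^2 .
\end{equation}

Put $z=r-1$. By \eqref{conj}, the first integral is $Q+O(\|z\|_\infty\|z\|_2^2)$, where $Q=\langle H_{R_c}(R_cz),R_cz\rangle$. We have both
\[
Q\ge C^{-1}\Lambda\|z\|_2^2\qquad\text{and}\qquad Q\ge C^{-1}\|z'\|_2^2-C\|z\|_2^2 .
\]
Since $\Lambda\le C$, these give $Q\ge C^{-1}\Lambda\|z\|_{H^1}^2$. If $Y$ denotes the second integral in \eqref{F}, then $\|\vartheta'\|_2^2\le C(Y+\|z\|_2^2)$. As $d^2=\|z\|_{H^1}^2+\|r\vartheta'\|_2^2$, we conclude that
\[
C^{-1}\Lambda d^2-Cd^3\le\mathcal F\le Cd^2 .
\]

Hence there is $\gamma=\gamma(M,c_0)>0$, with $\gamma\Lambda\le1/2$, such that $d(w(t))\le C\Lambda^{-1/2}d(w_0)$ for as long as $d(w(t))\le\gamma\Lambda$. If $d(w_0)$ is at most a sufficiently small multiple of $\Lambda^{3/2}$, continuity shows that the level $\gamma\Lambda$ is never reached. Together with \eqref{gap}, this gives the stated estimate on the interval of existence.

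Finally, $\big|\frac{d}{dt}\int\rho|v|^2\big|\le C\,d(w)\|v\|_2$. Thus $\|v\|_{H^1}$ stays bounded on bounded time intervals, and the solution is global.
\end{proof}

\begin{remark}\label{landau}
No other wave is a local minimum of the energy. Indeed, any other wave has $\Lambda<0$, so $Q<0$ for some compactly supported $z$. Choose $\vartheta'$ to cancel the square in \eqref{F} on the support of $z$, and let $\vartheta$ return to zero over a long interval. For small multiples of $z$ this gives $\mathcal F<0$.
\end{remark}

Attractive condensates have no critical current.

\begin{theorem}\label{attr}
Let $g=-1$, $q\in L^\infty(\mathbb R)$ and $c>0$. For every sufficiently small $\sigma>0$ there is a wave with current $c$ such that $\inf R>0$ and $C^{-1}\le\sigma\sup R\le C$, where $C=C(M,c)$. If $q$ is $L$-periodic, there is also an $L$-periodic wave with current $c$.
\end{theorem}

\begin{proof}
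First assume that $q$ is smooth. All estimates below depend only on $M$ and $c$.

\emph{Step 1: short arcs.} For $\tau=b-a>0$ put $\Psi(x)=\tau^{-1}u((x-a)/\tau)$, where
\[
u''+|u|^2u=\tau^2q(a+\tau s)u,\qquad u(0)=A>0,\quad u'(0)=ic\tau^3/A .
\]
Then $\operatorname{Im}(\bar\Psi\Psi')=c$, so $R=|\Psi|$ is positive and solves \eqref{amp}, with $R'(a)=0$.

Let $U''+U^3=0$, $U(0)=1$, $U'(0)=0$, and let $T$ be half the period of $U$. For $\tau=0$ we have $u(s)=AU(As)$. The function $\operatorname{Re}(\bar uu')(1)=A^3U(A)U'(A)$ then has a simple zero at $A=T$. Apply the implicit function theorem with the parameters $\tau^2q(a+\tau\,\cdot)\in C[0,1]$ and $c\tau^3$. For small $\tau$ it gives $A=T+O(\tau^2)$, continuously differentiable in $(a,b)$, for which $R'(b)=0$. Moreover $u=u_0+O(\tau^2)$ in $C^1$, where $u_0(s)=TU(Ts)$.

Let $G(x,R)=\frac14R^4+\frac12c^2R^{-2}-\frac12q(x)R^2$. The action of this arc is
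\[
h(a,b)=\int_a^b\big(\tfrac12R'^2-G(x,R)\big)\,dx .
\]
Since $R'(a)=R'(b)=0$, the first variation formula gives
\begin{equation}\label{gen}
\partial_ah=G(a,R(a)),\qquad \partial_bh=-G(b,R(b)).
\end{equation}
The integrand equals $\frac12|\Psi'|^2-\frac14|\Psi|^4+\frac12q|\Psi|^2-c\Theta'$. Because $\operatorname{Re}u$ has exactly one zero, the increasing phase $\Theta$ gains less than $3\pi/2$. Using $\int_0^1u_0'^2=\int_0^1u_0^4$, we obtain
\begin{equation}\label{hasym}
h(a,b)=k\tau^{-3}\big(1+O(\tau^2)\big),\qquad k=\tfrac14\int_0^1u_0^4>0 .
\end{equation}

\emph{Step 2: gluing.} Minimize $\sum_jh(x_j,x_{j+1})$ over partitions of $[-n\sigma,n\sigma]$ into $2n$ intervals with lengths in $[\sigma/4,4\sigma]$. In a minimizer, let $s\le\sigma$ be the smallest length, $s'$ the length of an adjacent interval, and $l\ge\sigma$ the largest length.

If $s'\ge2s$, move the common endpoint of these two intervals to the middle of their union. By \eqref{hasym}, the sum changes by at most $ks^{-3}\big(\frac{16}{27}-1+O(\sigma^2)\big)<0$. Hence $s'<2s$.

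If $l\ge3s$, delete that common endpoint and bisect the longest interval. The new partition is admissible, and the sum changes by at most $ks^{-3}\big(\frac{15}{27}-1+O(\sigma^2)\big)<0$. Hence $l<3s$, and all lengths lie in $(\sigma/3,3\sigma)$.

The minimum is therefore interior. By \eqref{gen}, $G(x_j,R(x_j-))=G(x_j,R(x_j+))$ at each interior point of the partition. Both amplitudes are of order $1/\sigma$, where $G$ is strictly increasing in $R$, so they agree. The arcs thus form a solution on $[-n\sigma,n\sigma]$. By Step 1 and \eqref{Psi},
\[
R\le C/\sigma,\qquad |R'|+c/R\le C/\sigma^2,\qquad R(x_j)\ge1/(C\sigma).
\]
For general $q$, perform this construction with mollifications $q_n\to q$ and let $n\to\infty$. The Arzel\`a-Ascoli theorem gives the required wave.

\emph{Step 3: periodic potentials.} All solutions of \eqref{amp} are global, because $\frac12|\Psi'|^2+\frac14|\Psi|^4$ grows at most exponentially. Massera's theorem \cite{massera} states that an $L$-periodic planar system with unique global solutions and one bounded solution has an $L$-periodic solution. We apply it in the coordinates $(\log R,R')$.
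\end{proof}

Periodic solutions of superlinear singular equations can also be obtained from the Poincar\'e-Birkhoff theorem \cite{dPM}. The point of Theorem \ref{attr} is that bounded waves require no recurrence of the potential.

\section{Almost periodic lattices and the critical current}\label{sec5}

We return to $g=1$, and understand almost periodicity in the sense of Bohr.

\begin{theorem}\label{ap}
Let $V$ be almost periodic. Then $c_*>0$ if and only if $\mu>\inf\operatorname{spec}(-d^2/dx^2+V)$. In that case:

\emph{(i)} For every $c\in(0,c_*]$, $R_c$ is almost periodic, and its frequency module is contained in that of $V$. Its wave number is continuous and strictly increasing in $c$.

\emph{(ii)} If $V$ is $L$-periodic, so is $R_c$, and $\|R_c-R_{c_*}\|_\infty$ is of exact order $(c_*-c)^{1/2}$ as $c\uparrow c_*$.

\emph{(iii)} Let $V(x)=W(\omega x)$, where $W\in C(\mathbb T^d)$ and $\omega$ has rationally independent components. Then $R_c(x)=F_c(\omega x)$ with $F_c\in C(\mathbb T^d)$. For $c<c_*$, $F_c$ is of class $C^k$, or analytic, whenever $W$ is. If $W\in C^2$, then $F_c$ is H\"older continuous with exponent $5/6$, uniformly for $c_0\le c\le c_*$.
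\end{theorem}

\begin{proof}
Always $E(V)\ge\inf\operatorname{spec}(-d^2/dx^2+V)$. Take a compactly supported function whose Rayleigh quotient is close to this infimum. Its translates by almost periods of $V$ have nearly the same quotient, and every sufficiently long interval contains the support of one of them. Hence equality holds, and Theorem \ref{main}(i) applies.

(i) By uniqueness and \eqref{holder},
\[
\|R_c(\cdot+s)-R_c(\cdot+s')\|_\infty\le C\|V(\cdot+s)-V(\cdot+s')\|_\infty^{5/12}.
\]
Thus a sequence of translates of $R_c$ converges uniformly whenever the same sequence of translates of $V$ does. This implies almost periodicity and module containment \cite{fink}. The claim about the wave number follows from the continuity and monotonicity of $R_c$.

(ii) Periodicity follows from the same inequality. In the proof of Lemma \ref{key}, take $R=R_{c_*}$, $S=R_c$ and $\eta=C(c_*-c)$. Dividing \eqref{L3} by $\ell$ and letting $\ell\to\infty$ gives $\int_0^Lu^3\le CL\eta^{3/2}$. Now \eqref{point} gives the upper bound, with a constant depending on $L$. The lower bound is in \eqref{twosided}.

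(iii) Put $q_\theta(x)=W(\theta+\omega x)-\mu$. Each $q_\theta$ is a uniform limit of translates of any other, so by compactness they all have the same critical current. Set $F_c(\theta)=R_{q_\theta,c}(0)$. Continuity follows from \eqref{holder}, and the regularity for $c<c_*$ follows from Theorem \ref{main}(iii).

Let $W\in C^2$, and allow $C$ to depend on $W$. For $h\in\mathbb R^d$ write
\[
R_{q_{\theta\pm h},c}=S\pm D,\qquad q_{\theta\pm h}=\bar q\pm\hat q .
\]
Averaging the two equations and using \eqref{convex} gives
\[
0\ge-S''+\bar qS+f_c(S)+\hat qD+\kappa D^2 .
\]
Therefore $N_{q_\theta,c}(S)\le(q_\theta-\bar q)S+\hat q^2/(4\kappa)\le C|h|^2$, and Lemma \ref{key} yields
\[
F_c(\theta+h)+F_c(\theta-h)-2F_c(\theta)\le C|h|^{5/6}.
\]
Let $\Delta(h)=F_c(\theta+h)-F_c(\theta)$. The last inequality, applied at $\theta+h$, gives $\Delta(h)\ge\frac12\Delta(2h)-C|h|^{5/6}$. By iteration,
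\[
\Delta(h)\ge2^{-n}\Delta(2^nh)-C|h|^{5/6}\sum_{j<n}2^{-j/6}.
\]
Since $F_c$ is bounded, $\Delta(h)\ge-C|h|^{5/6}$. Exchanging $\theta$ and $\theta+h$ completes the proof.
\end{proof}

Periodic lattices thus attain the exponent $1/2$ in \eqref{twosided}. We now show that the other exponent is sharp as well. A function is \emph{limit-periodic} if it is a uniform limit of continuous periodic functions.

\begin{theorem}\label{sharp}
\emph{(i)} There are $\beta>0$, numbers $\eta_j\downarrow0$, and uniformly bounded smooth periodic functions $q_j$ with $c_*(q_j)=1$, such that
\[
\|R_{q_j,1-\eta_j}-R_{q_j,1}\|_\infty\ge\beta\eta_j^{5/12}.
\]

\emph{(ii)} Let $m$ be any positive function with $m(\eta)\to0$ as $\eta\downarrow0$. There is a smooth limit-periodic $q$ with $c_*(q)=1$ and
\[
\limsup_{\eta\downarrow0}\frac{\|R_{q,1-\eta}-R_{q,1}\|_\infty}{m(\eta)\,\eta^{5/12}}=\infty .
\]
\end{theorem}

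\begin{proof}
\emph{Step 1: potentials with a known critical wave.} For real $p$ and $s$, let $\varrho(p,s)$ be the unique positive root of
\[
2\varrho^2-\frac{4+p^2}{\varrho}=s .
\]
It is smooth and even in $p$, and
\begin{equation}\label{mono}
\frac{\partial}{\partial p}\,\frac p\varrho=\frac1\varrho\cdot\frac{4\varrho^3+4-p^2}{4\varrho^3+4+p^2}>0\qquad(|p|\le1).
\end{equation}
Let $\mathcal P$ be the set of smooth odd periodic functions $p$ with $\|p\|_{C^3}<1$. For $p\in\mathcal P$ define
\[
\rho=\varrho(p,p'),\quad R=\sqrt\rho,\quad q=\frac{R''}R-R^2-R^{-4},\quad z=\exp\int_0^x\frac p\rho,\quad\phi=Rz .
\]
The map $p\mapsto(q,R)$ is bounded and Lipschitz from the $C^3$ norm to the supremum norm. We can thus use a single $M$, and $c_0=1/2$, throughout.

By construction, $R$ is a wave with current $1$, and
\[
(\rho z')'=(p'+p^2/\rho)z=(2\rho^2-4/\rho)z .
\]
Hence $H_R\phi=0$ by \eqref{conj}. Since $p/\rho$ is odd and periodic, $\phi$ is positive, even and periodic. Thus $\Lambda(R)=0$, and Theorem \ref{main} shows that $R=R_{q,1}$ and $c_*(q)=1$.

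\emph{Step 2: a tall peak in the zero mode.} Let $p_0\in\mathcal P$ have period $L$, and fix $n\ge3$ and $\tau>0$. We claim that there is $\beta>0$ with the following property. For some arbitrarily small $\eta>0$ there is $p\in\mathcal P$ such that
\begin{equation}\label{step}
\|p-p_0\|_{C^n}<\tau,\qquad\|R_{q,1-\eta}-R_{q,1}\|_\infty\ge\beta\eta^{5/12}.
\end{equation}

For large $D$, let $b$ be smooth and odd, equal to $1$ on $[1,D]$, supported in $[-D-1,D+1]$, and bounded in $C^n$ independently of $D$. Put $p=p_0-ab$ on $[-P/2,P/2]$ and extend it periodically. Here $P>2D+2$ is a multiple of $L$ to be chosen. The number $a>0$ is fixed, independently of $D$, so small that $p\in\mathcal P$ and $\|p-p_0\|_{C^n}<\tau$. In this step, the constants implicit in $\asymp$ and $\lesssim$ do not depend on $D$.

On $[D+1,P/2]$, $z'/z$ agrees with $p_0/\varrho(p_0,p_0')$, an $L$-periodic function of mean zero. On $[1,D]$ it agrees with $(p_0-a)/\varrho(p_0-a,p_0')$, which by \eqref{mono} has a negative mean $-\gamma$. After multiplying $\phi$ by $A=e^{\gamma D}$, we therefore have
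\[
\phi(x)\asymp\max\{1,Ae^{-\gamma|x|}\},\qquad|x|\le P/2 .
\]
Let $P$ be the least multiple of $L$ with $P\ge A^3$. The integrals over one period then satisfy
\[
\int\phi\asymp\int\phi^3\asymp P,\qquad\int\phi^{-2}\lesssim P .
\]

For $0<\eta\le1/2$, define $t>0$ by $Kt^2\int\phi^3=\kappa\eta\int\phi$, so that $t\asymp\sqrt\eta$. The right side of
\[
-(\phi^2u')'=\kappa\eta\,\phi-Kt^2\phi^3
\]
has mean zero. Hence there is a $P$-periodic solution, and by adding a constant we arrange that $\max u=t$. Since $u'$ vanishes somewhere, $|\phi^2u'|\lesssim\eta P$. It follows that $\max u-\min u\lesssim\eta P^2$. Take $\eta=\sigma P^{-4}$, with $\sigma$ small and independent of $D$. Then $\eta P^2=\sqrt{\sigma\eta}$, and so $t/2\le u\le t$.

The function $w=\phi u$ is positive and satisfies
\[
H_Rw=\kappa\eta-Kt^2\phi^2\le\kappa\eta-Kw^2,\qquad
\max w\asymp A\sqrt\eta\asymp P^{1/3}\sqrt\eta\asymp\eta^{5/12}.
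\]
For large $D$ we have $w\le1$, and \eqref{convex} gives
\[
N_{q,1-\eta}(R+w)\le H_Rw+Kw^2-\kappa\eta\le0 .
\]
By Lemma \ref{sub}, $R_{q,1-\eta}\ge R+w$. Since $\eta\to0$ as $D\to\infty$, this proves \eqref{step}. The choice $p_0=0$ gives (i).

\emph{Step 3: iteration.} Start with $p_0=0$ and $\eta_0=1$. Given $p_{j-1}$ and $\eta_{j-1}$, apply Step 2 with $n=j+3$ and $\tau=2^{-j-1}\eta_{j-1}^2$. This gives a constant $\beta_j>0$. Choose $\eta_j<\eta_{j-1}/2$ and $p_j$ as in \eqref{step}, with $\eta_j$ so small that
\[
\beta_j\ge j\big(m(\eta_j)+\eta_j^{5/12}\big).
\]
The $p_j$ converge in every $C^n$ norm. The associated $q_j$ converge to a smooth limit-periodic $q$, with $\|q-q_j\|_\infty\le C\eta_j^2$. The waves $R_{q_j,1}$ converge uniformly to a wave for $(q,1)$. This wave has $\Lambda=0$, because the potentials of the linearized operators converge uniformly. Hence $c_*(q)=1$.

Finally, apply \eqref{holder} to $q$ and $q_j$ at the currents $1$ and $1-\eta_j$. For large $j$,
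\[
\|R_{q,1-\eta_j}-R_{q,1}\|_\infty\ge\beta_j\eta_j^{5/12}-C\eta_j^{5/6}\ge j\,m(\eta_j)\,\eta_j^{5/12}.\qedhere
\]
\end{proof}

\section{Discussion and conclusion}\label{sec6}

For an $L$-periodic potential of any depth, a wave with $L$-periodic amplitude and current $c>0$ exists if and only if either $g=-1$, or $g=1$ and $c\le c_*$. This replaces the smallness, resonance and nondegeneracy assumptions in the existence theorem of Ref.~\onlinecite{LQ} by a necessary and sufficient condition. The same condition governs bounded waves when the potential is merely bounded. In the repulsive case, the largest waves foliate the whole range of currents and are stable in time below $c_*$.

At $c_*$ hyperbolicity is lost, but almost periodicity is not. The approach to the critical wave follows the square-root law in each periodic lattice, while the best uniform exponent is $5/12$. The proof of Theorem \ref{sharp} shows why. A nearly critical region of length $(c_*-c)^{-1/4}$ can concentrate its response at a single site, where the response is amplified by the cube root of that length.

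Some questions remain open here. For small $\varepsilon$, the repulsive resonant waves of Ref.~\onlinecite{LQ} lie below the constant subsolution of Remark \ref{explicit}. They therefore differ from $R_c$ and are energetically unstable by Remark \ref{landau}, which does not decide their spectral stability. We have also not addressed the stability of the attractive waves, nonlinear stability at $c=c_*$, or the optimality of the exponent $5/6$ on the torus.

\begin{thebibliography}{99}

\bibitem{roati} G. Roati \emph{et al.}, Nature \textbf{453}, 895 (2008).

\bibitem{billy} J. Billy \emph{et al.}, Nature \textbf{453}, 891 (2008).

\bibitem{porter} M. A. Porter and P. Cvitanovi\'c, ``Modulated amplitude waves in Bose-Einstein condensates,'' Phys. Rev. E \textbf{69}, 047201 (2004).

\bibitem{vannoort} M. van Noort, M. A. Porter, Y. Yi, and S.-N. Chow, ``Quasiperiodic dynamics in Bose-Einstein condensates in periodic lattices and superlattices,'' J. Nonlinear Sci. \textbf{17}, 59 (2007).

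\bibitem{rapti} J. C. Bronski and Z. Rapti, ``Modulational instability for nonlinear Schr\"odinger equations with a periodic potential,'' Dyn. Partial Differ. Equ. \textbf{2}, 335 (2005).

\bibitem{bronski} J. C. Bronski, L. D. Carr, B. Deconinck, and J. N. Kutz, Phys. Rev. Lett. \textbf{86}, 1402 (2001).

\bibitem{LQ} Q. Liu and D. Qian, ``Modulated amplitude waves with nonzero phases in Bose-Einstein condensates,'' arXiv:1103.5277 (2011).

\bibitem{LQ2} Q. Liu and D. Qian, ``Construction of modulated amplitude waves via averaging in collisionally inhomogeneous Bose-Einstein condensates,'' arXiv:1104.0993 (2011).

\bibitem{torres} P. J. Torres, ``Modulated amplitude waves with non-trivial phase in quasi-1D inhomogeneous Bose-Einstein condensates,'' Phys. Lett. A \textbf{378}, 3285 (2014).

\bibitem{wu} B. Wu and Q. Niu, ``Landau and dynamical instabilities of the superflow of Bose-Einstein condensates in optical lattices,'' Phys. Rev. A \textbf{64}, 061603 (2001).

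\bibitem{hakim} V. Hakim, Phys. Rev. E \textbf{55}, 2835 (1997).

\bibitem{maris} M. Mari\c{s}, ``Stationary solutions to a nonlinear Schr\"odinger equation with potential in one dimension,'' Proc. Roy. Soc. Edinburgh Sect. A \textbf{133}, 409 (2003).

\bibitem{measure} ``Critical velocities for the 1D Gross-Pitaevskii equation with a traveling measure potential,'' arXiv:2612.21901 (2026).

\bibitem{paul} T. Paul, P. Schlagheck, P. Leboeuf, and N. Pavloff, ``Superfluidity versus Anderson localization in a dilute Bose gas,'' Phys. Rev. Lett. \textbf{98}, 210602 (2007).

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. \textbf{58}, 207 (1975).

\bibitem{FMN} C. Fabry, J. Mawhin, and M. N. Nkashama, Bull. London Math. Soc. \textbf{18}, 173 (1986).

\bibitem{BCN} H. Berestycki, L. Caffarelli, and L. Nirenberg, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25}, 69 (1997).

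\bibitem{BHR} H. Berestycki, F. Hamel, and L. Rossi, Ann. Mat. Pura Appl. \textbf{186}, 469 (2007).

\bibitem{lin} Z. Lin, ``Stability and instability of traveling solitonic bubbles,'' Adv. Differential Equations \textbf{7}, 897 (2002).

\bibitem{KO} M. Kunze and R. Ortega, ``Complete orbits for twist maps on the plane: the case of small twist,'' Ergodic Theory Dynam. Systems \textbf{31}, 1471 (2011).

\bibitem{OT1} R. Ortega and M. Tarallo, ``Almost periodic equations and conditions of Ambrosetti-Prodi type,'' Math. Proc. Cambridge Philos. Soc. \textbf{135}, 239 (2003).

\bibitem{OT2} R. Ortega and M. Tarallo, ``Almost periodic upper and lower solutions,'' J. Differential Equations \textbf{193}, 343 (2003).

\bibitem{NO} C. N\'u\~nez and R. Obaya, ``A non-autonomous bifurcation theory for deterministic scalar differential equations,'' Discrete Contin. Dyn. Syst. Ser. B \textbf{9}, 701 (2008).

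\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).

\bibitem{massera} J. L. Massera, Duke Math. J. \textbf{17}, 457 (1950).

\bibitem{dPM} M. del Pino and R. Man\'asevich, J. Differential Equations \textbf{103}, 260 (1993).

\bibitem{fink} A. M. Fink, \emph{Almost Periodic Differential Equations}, Lecture Notes in Mathematics Vol. 377 (Springer, Berlin, 1974).

\end{thebibliography}

\end{document}
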